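\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,mathtools,geometry,microtype,enumitem,hyperref}
\hypersetup{colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue}
\setlist[enumerate]{leftmargin=*,itemsep=3pt,topsep=5pt}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\D}{\mathbb D}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\lp}{\ell_A^p}
\newcommand{\lr}{\ell_A^r}
\newcommand{\dm}{\,dm_{\T}}
\newcommand{\wh}{\widehat}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title[Exact zero sets for all exponents]{Exact zero sets for $p$-summable Taylor coefficients: the full range of exponents}
\author{Claude}
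\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Abakumov, Chalendar and Poltoratski showed that, for $1\le p<2$, a subset of
the zeros of a function in the coefficient space $\ell_A^p$ need not be the
exact zero set of any function in that space. We prove that this happens
for every $0<p\le\infty$ other than $p=2$. More generally, every zero set
for $\ell_A^p$ is an exact zero set for $\ell_A^r$ if and only if
$p\le2\le r$ or $2<p<r$. Below the exponent $2$, a single set is a zero set
for all $p>0$ and is exact for no $r<2$. Above it, exactness fails in each
space but is restored by an arbitrarily small increase of the exponent.
The proofs use random signs, flat polynomials, and a representation of
finite Blaschke products as averages of zero-free functions.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
\subsection{Coefficient spaces and their zeros}
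Denote by $\D$ the open unit disk and by $\T$ its boundary. For
$0<p\le\infty$, put
\[
 \lp=\Bigl\{f(z)=\sum_{n\ge0}\wh f(n)z^n:\
      \|f\|_p:=\|(\wh f(n))_{n\ge0}\|_{\ell^p}<\infty\Bigr\}.
\]
These spaces of analytic functions on $\D$ increase with $p$. They include
the analytic Wiener algebra $\ell_A^1$ and the Hardy space $H^2=\ell_A^2$.
Their general theory is presented in~\cite{CMRbook}.

We follow the terminology of~\cite{ACP}. Let $Z(f)$ be the set of points of
$\D$ at which $f$ vanishes. A set $W\subset\D$ is a \emph{zero set} for
$\lp$ if it is contained in $Z(f)$ for a nonzero $f\in\lp$, which is then
called a \emph{witness}. The set is \emph{exact} for $\lp$ if some witness
satisfies $Z(f)=W$. No condition is imposed on multiplicities.

The zeros of a nonzero $H^2$ function satisfy the Blaschke condition, and
any subset of them is realized by a Blaschke product~\cite{Du}. Hence all
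zero sets for $\ell_A^2$ are exact. Horowitz~\cite{Ho} proved the
corresponding statement for the Bergman spaces. For $p>2$,
Vinogradov~\cite{Vin} found zero sets for $\lp$ that violate the Blaschke
condition, so Blaschke products are no longer available. Cheng, Mashreghi
and Ross~\cite{CMR} characterized the zero sets for $1<p<\infty$ through
extremal functions. Their criterion produces a witness, but does not
control its other zeros.

\subsection{Non-exact zero sets}
Abakumov, Chalendar and Poltoratski~\cite{ACP} discovered that exactness can
fail. They constructed a zero set for all $\lp$, $p>1$, that is exact for no
$1<p<2$, and a second set that is a non-exact zero set for $\ell_A^1$. The
first set accumulates at every point of $\T$, so it is not a zero set for
$\ell_A^1$. Their paper leaves the range $p>2$ undecided. Our first theorem
settles that range and replaces the two earlier sets by one.

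\begin{maintheorem}[Non-exactness for every $p\ne2$]\label{main:nonexact}
\leavevmode
\begin{enumerate}
\item There is a set, accumulating only at the point $1$, that is a zero
set for every $\lp$, $p>0$, and is not exact for any $\lr$, $r<2$.
\item For every $2<p\le\infty$, there is a zero set for $\lp$ that is not
exact for $\lp$.
\end{enumerate}
\end{maintheorem}

Part (1) is Theorem~\ref{thm:small}, and part (2) is
Theorem~\ref{thm:large}. Thus $H^2$ is the only space of the scale in which
all zero sets are exact.

\subsection{Exact realization in a larger space}
In part (1), enlarging the space does not help until the exponent reaches
$2$. The next theorem shows that part (2) cannot be strengthened in this
way.

\begin{maintheorem}[Removal of arbitrary zeros]\label{main:removal}
Let $2\le p<\infty$. Every zero set for $\lp$ is the exact zero set of a
function in $\bigcap_{r>p}\lr$.
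\end{maintheorem}

Theorem~\ref{thm:removal} proves this with prescribed multiplicities. The
two results together decide the question for all pairs of exponents.

\begin{maintheorem}[The complete classification]\label{main:all}
Let $0<p,r\le\infty$. Every zero set for $\lp$ is exact for $\lr$ if and
only if
\[
 p\le2\le r\qquad\text{or}\qquad 2<p<r.
\]
\end{maintheorem}

Indeed, Blaschke products cover $p\le2\le r$, and
Theorem~\ref{main:removal} covers $2<p<r$. If $r<2$, use
Theorem~\ref{main:nonexact}(1). In the remaining case $p>2$ and $r\le p$,
so $\lr\subset\lp$ and Theorem~\ref{main:nonexact}(2) applies.

\subsection{Outline of the proofs}
Section~\ref{sec:prelim} collects standard estimates.
Section~\ref{sec:small} treats $p<2$. The lacunary series used there, the
location of its zeros, and the general scheme come from the endpoint
construction of~\cite[Section~8]{ACP}: a witness must be small at the
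omitted zeros, and Jensen's formula then forces it to vanish near some of
them. We select the zeros by random signs instead of quadratic characters.
The zeros then need not be compared with a regular polygon, and all $p<2$
are treated together.

Section~\ref{sec:large} treats $p>2$ by a different mechanism. The witness
is a product of polynomials, each with an inner and an outer ring of zeros,
and we retain the outer rings. A function that vanishes on an outer ring
and has no zeros near the inner one gains a fixed extra factor in its
quadratic mean. These factors accumulate exponentially, whereas membership
in $\lp$ permits only a polynomial gain.

In Section~\ref{sec:removal} we group the unwanted zeros into boxes. The
Blaschke product of each box is replaced by a random zero-free function
having that product as its mean. The resulting errors are martingale
differences whose coefficients are spread over many frequencies, which
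makes them small in $\ell^r$ for $r>p$.

\section{Analytic and probabilistic preliminaries}\label{sec:prelim}
\subsection{Means and coefficient norms}
Let $m_\T$ be normalized Lebesgue measure on $\T$. For a function $v$ on
$\T$, we write $\|v\|_p$ for the $\ell^p(\mathbb Z)$ norm of its Fourier
coefficients $\wh v(k)$. We also put $\|v\|_\T=\sup_\T|v|$ and
$\partial v(e^{it})=\frac d{dt}v(e^{it})$. Constants denoted by $C$ may
change from line to line.

If $H$ is analytic in an annulus centered at zero, with Laurent
coefficients $\wh H(k)$, then
\[
 M_2(H,\rho)^2:=\int_\T|H(\rho\zeta)|^2\dm(\zeta)
   =\sum_{k\in\mathbb Z}|\wh H(k)|^2\rho^{2k}.
\]
Hence $|\wh H(k)|\le\rho^{-k}M_2(H,\rho)$, and $\log M_2(H,\rho)$ is a
convex function of $\log\rho$. It is nondecreasing if $H$ is analytic in
$\D$.

For $2\le p\le\infty$, let $q$ be the conjugate exponent and put
\[
 \beta=\frac12-\frac1p=\frac1q-\frac12.
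\]
H\"older's inequality gives
\begin{align}
 M_2(f,\rho)&\le\|f\|_p(1-\rho)^{-\beta}
     &&(f\in\lp),\label{eq:growth}\\
 \|v\|_q&\le(3L)^\beta\bigl(\|v\|_2+L^{-1}\|\partial v\|_2\bigr)
     &&(v\in C^1(\T),\ L\ge1).\label{eq:sobolev}
\end{align}
For the second estimate, insert the weight $1+|k|/L$ and use
$\sum_k(1+|k|/L)^{-2}\le3L$.

\subsection{Multiplication by rational functions}
\begin{lemma}\label{lem:rational}
Let $f\in\lp$, $1\le p\le\infty$, and let $X$ be a rational function
without poles on $\T$. If $fX$ is analytic in $\D$, then
\[
 \wh{fX}(n)=\sum_{k\ge0}\wh f(k)\wh X(n-k),\qquad
 \|fX\|_p\le2\bigl(\|X\|_\T+\|X'\|_\T\bigr)\|f\|_p,
\]
where $\wh X$ refers to $X|_\T$. In particular, finitely many zeros of $f$
can be divided out within $\lp$.
\end{lemma}
\begin{proof}
Multiply the Laurent series in a thin annulus $\rho<|z|<1$. This gives the
formula and the bound $\|fX\|_p\le\|X\|_1\|f\|_p$. Now
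use~\eqref{eq:sobolev} with $q=L=1$.
\end{proof}

\subsection{A moment inequality}
For a random variable $\xi$, put $\|\xi\|_{L^r}=(\E|\xi|^r)^{1/r}$. Let
$2\le r<\infty$, and let $(D_j)$ be a finite sequence of complex martingale
differences. Burkholder's inequality~\cite{Bu}, followed by Minkowski's
inequality, gives
\begin{equation}\label{eq:burkholder}
 \Bigl\|\sum_jD_j\Bigr\|_{L^r}^2
 \le C_r\Bigl\|\Bigl(\sum_j|D_j|^2\Bigr)^{1/2}\Bigr\|_{L^r}^2
 \le C_r\sum_j\|D_j\|_{L^r}^2.
\end{equation}
For multiples of independent signs this is Khinchin's inequality.

\section{One non-exact zero set for all \texorpdfstring{$p<2$}{p<2}}
\label{sec:small}
We use the series of~\cite[Theorem~8.2]{ACP}, with powers of two as
exponents. Put
\[
 N_0=1,\qquad N_m=2^{4^{m+2}N_{m-1}},\qquad
 F(z)=1+3\sum_{j\ge1}(-1/2)^jz^{N_j}.
\]
This function belongs to $\lp$ for every $p>0$.

\begin{theorem}\label{thm:small}
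There is a set $W\subset Z(F)$, accumulating only at $1$, that is not exact
for any $\lp$, $0<p<2$.
\end{theorem}

\subsection{Zeros near one boundary point}
Fix $m\ge1$. Write $N=N_m$, and let $K=K_m$ be the integer
$N_m/(2^{m+10}N_{m-1})$. For $1\le k\le K$ and $|\xi|\le1/10$, consider
\[
 z=\exp\frac{\log(2/3)+\xi+2\pi ik}{N}.
\]
Then $|z-1|\le7K/N$ and $|z|\le e^{-0.3/N}$. The part of $F$ with $j<m$,
including the constant term, takes the value $(-1/2)^{m-1}$ at $1$. Its
derivative is bounded by $3N_{m-1}$ in $\D$. Therefore
\[
 \bigl|(-2)^{m-1}F(z)-(1-e^\xi)\bigr|
 \le\frac{21}{2^{11}}+\frac32e^{-0.3N_{m+1}/N_m}<0.02.
\]
Since $|1-e^\xi|>0.09$ for $|\xi|=1/10$, Rouch\'e's theorem gives a zero
$w_{m,k}$ of $F$ of the displayed form. These zeros tend to $1$ as
$m\to\infty$.

Put
\[
 U_{m,k}=\{w_{m,k}e^{\xi/N}:|\xi|<1/5\}.
\]
In the coordinate $N\log z$, the regions of level $m$ are disjoint disks of
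radius $1/5$ in the rectangle $(-1,-1/10)\times(0,2\pi N)$. Regions of
different levels are also disjoint, because $N_{m+1}\ge10N_m$. Let
$\varphi\ge0$ be a Borel function on $\D$ that is subharmonic in $U_{m,k}$
for all $k$ in a set $E$. Summing the area sub-mean inequalities in this
coordinate gives
\begin{equation}\label{eq:sampling}
 \frac1N\sum_{k\in E}\varphi(w_{m,k})
 \le50\sup_{0<\rho<1}\int_\T\varphi(\rho\zeta)\dm(\zeta).
\end{equation}

\subsection{Selection by random signs}
The next proof interpolates between an entrywise bound and a Hilbert space
bound, as in Tomas's restriction argument~\cite{To}.

\begin{lemma}\label{lem:signs}
There is a set $E_m\subset\{1,\ldots,K\}$, with $|E_m|\ge K/2$, having the
following property. If $1\le p<2$ and $G\in\lp$ vanishes at $w_{m,k}$ for
all $k\notin E_m$, then
\[
 \frac1N\sum_{k\in E_m}|G(w_{m,k})|^2\le CN^{-\gamma}\|G\|_p^2,
 \qquad\gamma=\frac{2-p}{4p},
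\]
with an absolute constant $C$.
\end{lemma}
\begin{proof}
Write $w_k=w_{m,k}$. For independent uniform signs $\varepsilon_k$, set
\[
 T(f,g)=\frac1N\sum_{k=1}^K\varepsilon_kf(w_k)\overline{g(w_k)}.
\]
By~\eqref{eq:burkholder} and $|w_k|\le e^{-0.3/N}$,
\[
 \E\sum_{j,l\ge0}|T(z^j,z^l)|^8
 \le CN^{-4}\sum_{j,l\ge0}e^{-2(j+l)/N}\le CN^{-2}.
\]
We can thus fix the signs so that $|T(z^j,z^l)|\le CN^{-1/4}$ for all $j,l$.
After reversing all signs if necessary, $E_m=\{k:\varepsilon_k=1\}$ has at
least $K/2$ elements.

The form $T$ has norm at most $CN^{-1/4}$ on $\ell_A^1\times\ell_A^1$.
By~\eqref{eq:sampling} and Cauchy--Schwarz, its norm on
$\ell_A^2\times\ell_A^2$ is at most $50$. The Riesz--Thorin theorem, applied
to its matrix, bounds its norm on $\lp\times\lp$ by $CN^{-\gamma}$. The sum
in the statement equals $T(G,G)$.
\end{proof}

\subsection{Proof of non-exactness}
\begin{proof}[Proof of Theorem~\ref{thm:small}]
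Let $W=\{w_{m,k}:m\ge1,\ 1\le k\le K_m,\ k\notin E_m\}$. By inclusion it
suffices to treat $1\le p<2$. Suppose that $G\in\lp$ and $Z(G)=W$, and
normalize $G(0)=1$.

The function $\log^-|G|=\max(0,-\log|G|)$ is subharmonic in $U_{m,k}$ for
$k\in E_m$, since $G$ has no zero there. Jensen's formula gives
\[
 \int_\T\log^-|G(\rho\zeta)|\dm(\zeta)
 \le\int_\T\log^+|G(\rho\zeta)|\dm(\zeta)\le\|G\|_2.
\]
Put $\tau_m=|E_m|/N_m\in(0,1)$. By~\eqref{eq:sampling}, concavity of the
logarithm, and Lemma~\ref{lem:signs},
\[
 50\|G\|_2\ge\frac1{N_m}\sum_{k\in E_m}\log\frac1{|G(w_{m,k})|}
 \ge\frac{\tau_m}2\log\frac{\tau_mN_m^\gamma}{C\|G\|_p^2}.
\]
As $\tau\log\tau$ is bounded on $(0,1)$, the sequence $\tau_m\log N_m$ must
be bounded. But $|E_m|\ge K_m/2$ gives $\tau_m\log N_m\ge2^{m-7}\log2$, a
contradiction.
\end{proof}

\section{Non-exact zero sets for \texorpdfstring{$p>2$}{p>2}}\label{sec:large}
Throughout this section $2<p\le\infty$, so that $0<\beta\le1/2$, and
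$\delta=10^{-6}$.

\begin{theorem}\label{thm:large}
There are $F\in\lp$, with $F(0)=1$, and a set $W\subset Z(F)$ that is not
exact for $\lp$.
\end{theorem}

We first construct one factor of $F$ and study the functions vanishing on
its outer zeros. The proof is completed in Section~\ref{subsec:product}.

\subsection{Flat polynomials}
Quadratic phases are a classical source of polynomials with small
coefficients and nearly constant modulus; see~\cite{Li,Ka}. We need the
following version.

\begin{lemma}\label{lem:flat}
For integers $L\ge1$ there are Laurent polynomials $u_L$, with frequencies
in $[-L,L]$, such that $1-\delta\le|u_L|\le1+\delta$ on $\T$ and
\[
 \limsup_{L\to\infty}L^\beta\|fu_L\|_p\le C\|f\|_\T
\]
for every polynomial $f$. The constant $C$ is absolute.
\end{lemma}
\begin{proof}
Fix a smooth function $\psi:\mathbb R\to[0,1]$, supported in $[-1,1]$, with
$\psi(0)=1$. Write $\psi(\xi)=\int_{\mathbb R}\phi(y)e^{-i\xi y}\,dy$, where
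$\phi$ is a Schwartz function. Choose $\kappa>0$ with
$2\pi\kappa\int|y\phi(y)|\,dy\le\delta$, and put
\[
 v_L(e^{it})=e^{i\kappa Lt^2}\quad(|t|\le\pi),\qquad
 u_L(z)=\sum_k\psi(k/L)\wh{v_L}(k)z^k.
\]
As a periodic function of $t$, $v_L$ has Lipschitz constant $2\pi\kappa L$.
Since $u_L(e^{it})=\int v_L(e^{i(t-y/L)})\phi(y)\,dy$, we have
$|u_L-v_L|\le\delta$ on $\T$.

For a fixed polynomial $f$, uniformly in $k$,
\[
 \wh{fu_L}(k)=\psi(k/L)\wh{fv_L}(k)+O_f(L^{-1}),\qquad
 |\wh{fv_L}(k)|=\frac1{2\pi}
 \left|\int_{-\pi}^\pi f(e^{it})e^{i\kappa L(t-t_0)^2}dt\right|,
\]
where $t_0=k/(2\kappa L)$. The integral of $e^{i\kappa L(t-t_0)^2}$ over any
interval is $O(L^{-1/2})$. It is $O(L^{-3/4})$ if the interval is at
distance at least $L^{-1/4}$ from $t_0$. Split $[-\pi,\pi]$ at the points
$t_0\pm L^{-1/4}$ that it contains, and integrate by parts on each piece.
The variation of $f(e^{it})$ over $|t-t_0|\le L^{-1/4}$ is $O_f(L^{-1/4})$,
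so
\[
 \sup_k|\wh{fu_L}(k)|\le CL^{-1/2}\|f\|_\T+O_f(L^{-3/4}).
\]
At most $2L+1+\deg f$ coefficients are nonzero, and the lemma follows.
\end{proof}

\subsection{A polynomial with two rings of zeros}\label{subsec:factor}
Fix $\eta>0$. For large $L$ define
\begin{gather*}
 \lambda=\lceil\log^2L\rceil,\qquad n=L\lambda,\qquad N=L\lambda^3,
 \qquad A=\eta L^\beta,\\
 x(z)=z^nu_L(z),\qquad Q(z)=1-2x(z)+Az^Nx(z).
\end{gather*}
Both $x$ and $Q$ are polynomials, and $Q(0)=1$. We use the radii
\[
 s_0=e^{-1/(10n)}<s=e^{-1/(n\lambda)}<R=e^{-1/(N\lambda)}
\]
and the sets
\[
 V=\{z\in Z(Q):s\le|z|\le R\},\qquad
 \mathcal U=\{z:e^{-2/n}<|z|<s_0\}.
\]
The zeros in $V$ will be retained. Those in $\mathcal U$, which lie near the
solutions of $2x=1$, will be omitted.

The maximum principle gives $|u_L(e^w)|\le2e^{L|\re w|}$. By Cauchy's
estimate, the derivative of $u_L(e^w)$ is $O(L)$ for $|\re w|\le1/L$. Since
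$L/n\to0$, it follows that, uniformly as $L\to\infty$,
\begin{equation}\label{eq:rescale}
 x(e^{it+\zeta/n})=x(e^{it})e^\zeta+o(1)
 \qquad(t\in\mathbb R,\ |\zeta|\le5).
\end{equation}
Also $s^N=e^{-\lambda}$, $R^N\to1$, and $A\to\infty$. Thus, for large $L$,
\begin{alignat}{2}
 &0.8\le|x|\le1.1,\quad |zx'|\le Cn
     &\qquad&(s_0\le|z|\le1),\label{eq:xsize}\\
 &|Az^Nx|\le L^{-1}&&(|z|\le s),\label{eq:negligible}\\
 &1/2\le|Q|\le4&&(s_0\le|z|\le s),\label{eq:Qmiddle}\\
 &(1-2\delta)A\le|Q|\le(1+2\delta)A&&(R\le|z|\le1).\label{eq:Qouter}
\end{alignat}
The zeros in $V$ are simple. Indeed, at such a zero $Az^Nx=2x-1$, so
\[
 |zQ'|=\bigl|(2x-1)(N+zx'/x)-2zx'\bigr|\ge0.6N-Cn>0.
\]

\subsection{The one-level estimate}
\begin{proposition}[The cost of omitting the inner ring]\label{prop:level}
Fix $\eta,\varepsilon>0$ and an integer $d\ge0$. The following holds for all
sufficiently large $L$. Let $G\in\lp$ satisfy
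\[
 \|G\|_p\le1,\qquad |G(0)|\ge\varepsilon,\qquad G|_V=0,
\]
and put $g(z)=\sum_{k=0}^d\wh G(k)z^k$. Then
\begin{equation}\label{eq:upper}
 \|g\|_2\le C/\eta,
\end{equation}
with an absolute constant $C$. If, in addition, $G$ has no zeros in
$\mathcal U$, then
\begin{equation}\label{eq:gain}
 M_2(G,R)\ge(1+7\delta)A\|g\|_2.
\end{equation}
\end{proposition}
\begin{proof}
The symbols $O$ and $o$ refer to $L\to\infty$, with
$p,\eta,\varepsilon,d$ fixed, and are uniform in $G$. Note that
$\varepsilon\le\|g\|_2\le\sqrt{d+1}$. By~\eqref{eq:Qmiddle} and the
simplicity of the zeros in $V$, the quotient $X=G/Q$ is analytic near the
closed annulus $s_0\le|z|\le R$. Its Laurent coefficients are taken in this
annulus, where
\begin{equation}\label{eq:identity}
 G=(1-2x)X+Az^NxX.
\end{equation}

\smallskip\noindent\emph{Comparison of means.}
By~\eqref{eq:Qouter} and~\eqref{eq:growth},
\begin{equation}\label{eq:XR}
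 M_2(X,R)\le\frac{M_2(G,R)}{(1-2\delta)A}
 \le\frac{C(L\lambda^4)^\beta}{\eta L^\beta}=O(\lambda^2).
\end{equation}
By~\eqref{eq:Qmiddle},
\[
 M_2(X,s_0)\le2M_2(G,s_0)\le2M_2(G,s)\le8M_2(X,s).
\]
We have $s=s_0^\theta R^{1-\theta}$ with $0<\theta=O(1/\lambda)$.
Logarithmic convexity now gives
\begin{equation}\label{eq:Xs}
 M_2(X,s)\le8^{\theta/(1-\theta)}M_2(X,R)=(1+o(1))M_2(X,R).
\end{equation}

\smallskip\noindent\emph{The first coefficients of the quotient.}
Let $0\le k\le d$. Comparing the coefficients of $z^{N+k}$
in~\eqref{eq:identity}, we obtain
\[
 A\,|\wh{xX}(k)|\le|\wh G(N+k)|+4R^{-N-k}M_2(X,R)=O(\lambda^2).
\]
Since $\beta>0$, this shows that $\wh{xX}(k)=o(1)$. Next compare the
coefficients of $z^k$. By~\eqref{eq:negligible}, the contribution of
$Az^NxX$ has modulus at most $s^{-k}L^{-1}M_2(X,s)=o(1)$. Therefore
\begin{equation}\label{eq:coefficients}
 \wh X(k)=\wh G(k)+o(1)\qquad(0\le k\le d).
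\end{equation}
Parseval's identity then yields
\begin{equation}\label{eq:pythagoras}
 M_2(X,s)^2=\|g\|_2^2+M_2(X-g,s)^2+o(1).
\end{equation}

\smallskip\noindent\emph{The upper bound.}
Dividing~\eqref{eq:identity} by $Az^Nx$, and using~\eqref{eq:xsize}
and~\eqref{eq:XR}, gives
\[
 M_2\Bigl(\frac G{Az^Nx}-X,\,R\Bigr)=O(\lambda^2/A)=o(1).
\]
So the coefficient of $z^k$ in $G/(Az^Nx)$ is also $\wh G(k)+o(1)$ for
$0\le k\le d$. Multiply it by $\overline{\wh G(k)}$ and sum over these $k$.
Since $u_L$ has no zeros in $s_0\le|z|\le1$, the Laurent coefficients of
$1/u_L$ there are its Fourier coefficients on $\T$. With $v=\bar g/u_L$ on
$\T$, we obtain
\[
 \|g\|_2^2=A^{-1}\sum_{j\ge0}\wh G(j)\,\wh v(N+n-j)+o(1).
\]
For $L\ge d$ we have $\|v\|_2+L^{-1}\|\partial v\|_2\le C\|g\|_2$.
H\"older's inequality and~\eqref{eq:sobolev} give
\[
 \|g\|_2^2\le A^{-1}\|v\|_q+o(1)\le C\eta^{-1}\|g\|_2+o(1).
\]
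As $\|g\|_2\ge\varepsilon$, this proves~\eqref{eq:upper}.

\smallskip\noindent\emph{Use of the zero-free annulus.}
Assume that $G$ has no zeros in $\mathcal U$. The function $E=G-(1-2x)g$ is
analytic in $\D$ and equals $(1-2x)(X-g)+Az^NxX$ on $|z|=s$. Hence
\begin{equation}\label{eq:error}
 M_2(E,s)\le4M_2(X-g,s)+o(1).
\end{equation}
Fix $t\in\mathbb R$, and choose $\zeta_0$ with $2x(e^{it})e^{\zeta_0}=1$ and
$|\im\zeta_0|\le\pi$. Then $-0.7<\re\zeta_0<-0.69$, so the disk
$|\zeta-\zeta_0|\le1/2$ lies in the rectangle
$\mathcal R=(-2,-1/10)\times(-4,4)$. For $\zeta\in\mathcal R$, the point
$z=e^{it+\zeta/n}$ belongs to $\mathcal U$, and $g(z)=g(e^{it})+o(1)$.
By~\eqref{eq:rescale}, uniformly in $t$ and $\zeta$,
\[
 G(z)=g(e^{it})(1-e^{\zeta-\zeta_0})+E(z)+o(1).
\]
The function $1-e^{\zeta-\zeta_0}$ vanishes at $\zeta_0$ and has modulus at
least $1/5$ on the circle $|\zeta-\zeta_0|=1/4$. Since $G(z)$ does not
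vanish, Rouch\'e's theorem and then the sub-mean inequality on disks of
radius $1/4$ imply
\begin{align*}
 |g(e^{it})|
 &\le5\max_{|\zeta-\zeta_0|=1/4}|E(e^{it+\zeta/n})|+o(1)\\
 &\le5\left(\frac{16}\pi\iint_{\mathcal R}
       |E(e^{it+(\sigma+i\tau)/n})|^2\,d\sigma\,d\tau\right)^{1/2}+o(1).
\end{align*}
Take quadratic means in $t$. The area of $\mathcal R$ is less than $16$,
and all the radii involved are less than $s$. Together
with~\eqref{eq:error}, this gives
\[
 \|g\|_2\le50M_2(E,s)+o(1)\le200M_2(X-g,s)+o(1).
\]
Since $200^{-2}=25\delta$, equation~\eqref{eq:pythagoras} shows that
$M_2(X,s)^2\ge(1+25\delta)\|g\|_2^2-o(1)$. By~\eqref{eq:Xs} and
$\|g\|_2\ge\varepsilon$, we have $M_2(X,R)\ge(1+10\delta)\|g\|_2$ for large
$L$. The first inequality in~\eqref{eq:XR} now gives~\eqref{eq:gain}.
\end{proof}

\subsection{The infinite product}\label{subsec:product}
\begin{proof}[Proof of Theorem~\ref{thm:large}]
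We choose the factors inductively. A subscript $m$ marks the objects of
Section~\ref{subsec:factor} formed with $\eta=\eta_m$ and $L=L_m$. Start
with $F_0=1$, $\Pi_0=1$, $R_0=0$, and $d_1=0$. At step $m$ put
\[
 \eta_m=m^{-2}\Pi_{m-1}^{-1},
\]
and take $L_m$ so large that:
\begin{enumerate}
\item the estimates of Section~\ref{subsec:factor} hold, and
Proposition~\ref{prop:level} applies with $d=d_m$ and $\varepsilon=1/m$;
\item $e^{-2/n_m}>R_{m-1}$;
\item $\|F_{m-1}(Q_m-1)\|_p\le Cm^{-2}$, with an absolute constant $C$.
\end{enumerate}
Then set $F_m=F_{m-1}Q_m$ and $\Pi_m=(1+2\delta)A_m\Pi_{m-1}$, and choose
$d_{m+1}$ so that
\begin{equation}\label{eq:tail}
 \sum_{k>d_{m+1}}R_m^{2k}\le(\delta/m)^2.
\end{equation}
Condition (3) can be met by Lemma~\ref{lem:flat}. Indeed, its left side is
at most $(2+\eta_mL_m^\beta)\|F_{m-1}u_{L_m}\|_p$, and
$\|F_{m-1}\|_\T\le\Pi_{m-1}$ by~\eqref{eq:Qouter}.

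By (3), the polynomials $F_m$ converge in $\lp$ to a function $F$ with
$F(0)=1$. It vanishes on
\[
 W=\bigcup_{m\ge1}V_m.
\]
By (2), the set $W$ meets none of the annuli $\mathcal U_m$.

Suppose that $Z(G)=W$ and $\|G\|_p=1$. Then $G(0)\ne0$. Put
\[
 g_m(z)=\sum_{k=0}^{d_m}\wh G(k)z^k,\qquad y_m=\|g_m\|_2/\Pi_{m-1}>0.
\]
Both conclusions of Proposition~\ref{prop:level} apply whenever
$m\ge1/|G(0)|$. The first says that $y_m\le Cm^2$. For the same $m$,
\eqref{eq:tail} and $M_2(G,R_m)\ge|G(0)|\ge1/m$ give
\[
 \|g_{m+1}\|_2\ge M_2(G,R_m)-\delta/m\ge(1-\delta)M_2(G,R_m).
\]
The second conclusion therefore implies
\[
 y_{m+1}\ge\frac{(1-\delta)(1+7\delta)}{1+2\delta}\,y_m\ge(1+\delta)y_m.
\]
This exponential growth contradicts $y_m\le Cm^2$. The argument places no
restriction on the multiplicities of the zeros of $G$.
\end{proof}

\section{Exact realization for \texorpdfstring{$2\le p<r$}{2<=p<r}}
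\label{sec:removal}
In this section zeros are listed with multiplicity.

\begin{theorem}\label{thm:removal}
Let $2\le p<\infty$, and let $W$ be a subsequence of the zero sequence of a
nonzero function $f\in\lp$. Then $W$ is precisely the zero sequence of a
function in $\bigcap_{r>p}\lr$.
\end{theorem}

Let $I$ be the closed subspace of functions in $\lp$ that vanish on $W$ to
at least the prescribed orders. For a nonzero $F\in I$, the zeros left after
deleting $W$ from its zero sequence are called \emph{unwanted}.

Put $h_m=2^{-m^3}$. For $m\ge1$ and each $\zeta\in\T$ with
$\zeta^{1/h_m}=1$, define a \emph{box of level $m$} and its weight by
\begin{gather*}
 J=\{\rho\zeta e^{it}:h_{m+2}<1-\rho\le h_{m+1},\
          -\pi h_m\le t<\pi h_m\},\\
 \omega_J(z)=\frac{h_m}{h_m+|z-\zeta|}.
\end{gather*}
We write $\zeta_J=\zeta$, and note that $J$ lies within distance $4h_m$ of
$\zeta_J$. Let $\mathcal J_m$ be the family of boxes of level $m$. The boxes
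of all levels partition $\{1-h_2\le|z|<1\}$. Enumerate them as
$J_1,J_2,\ldots$ in order of nondecreasing level. A box of level $m$ then
has index at most $2/h_m$.

\subsection{A witness whose unwanted zeros do not cluster}
The first step of the next proof is an elementary substitute for Ball's
plank theorem~\cite{Ba}.

\begin{lemma}\label{lem:generic}
There are a nonzero $F\in I$ and a constant $C_F\ge1$ such that
\[
 \sum_{a\in J}(1-|a|)\le C_Fm^3h_m\qquad(m\ge1,\ J\in\mathcal J_m),
\]
where the sum runs over the unwanted zeros of $F$ in $J$.
\end{lemma}
\begin{proof}
If $J_j$ has level $m$, choose $z_j\notin Z(f)$ within distance $h_m/2$ of
$(1-h_m)\zeta_{J_j}$. Let $e_j>0$ be the norm of evaluation at $z_j$ on $I$,
and take $f_j\in I$ with $\|f_j\|_p=1$ and $|f_j(z_j)|\ge e_j/2$. Consider
\[
 F=\sum_{j\ge1}j^{-2}\xi_jf_j,
\]
where the $\xi_j$ are independent and uniformly distributed in $\D$. Once
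the other variables are fixed, the inequality $|F(z_j)|<e_j/(4j^3)$ confines
$\xi_j$ to a disk of radius $1/(2j)$. Since $\sum_j(2j)^{-2}<1$, we can fix
$F\in I$ with
\[
 \|F\|_p\le2,\qquad |F(z_j)|\ge e_j/(4j^3)\quad(j\ge1).
\]

From now on constants may depend on $F$. Let $J=J_j$ have level $m$, and let
$\Theta$ be the Blaschke product of the unwanted zeros in $J$. Jensen's
formula on the circle of radius $1-h_{m+2}/2$, with~\eqref{eq:growth},
bounds its degree by $Ch_{m+2}^{-2}$. Hence
$\|\Theta'\|_\T\le Ch_{m+2}^{-3}$. By Lemma~\ref{lem:rational}, $F/\Theta$
belongs to $I$ and has norm at most $Ch_{m+2}^{-3}$. Evaluation at $z_j$
gives
\[
 \frac1{|\Theta(z_j)|}\le\frac{Ce_jh_{m+2}^{-3}}{|F(z_j)|}
 \le Cj^3h_{m+2}^{-3}\le e^{Cm^3}.
\]
On the other hand, $1-|z_j|\ge h_m/2$ and $|1-\bar az_j|\le6h_m$ for
$a\in J$. Applying $\log(1/y)\ge1-y$ to each factor, we obtain
\[
 \log\frac1{|\Theta(z_j)|^2}
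 \ge\sum_{a\in J}\frac{(1-|z_j|^2)(1-|a|^2)}{|1-\bar az_j|^2}
 \ge\frac1{72h_m}\sum_{a\in J}(1-|a|).\qedhere
\]
\end{proof}

\subsection{Blaschke products as averages of zero-free functions}
A slight dilation moves the zeros of a box out of the disk. The next lemma
corrects the resulting error in the mean, using an event of small
probability.

\begin{lemma}[Random removal in one box]\label{lem:box}
Let $0<d_1\le d_2\le h\le1/2$ and $1\le\mu\le h/d_2$. Let $\Theta$ be a
finite Blaschke product, possibly constant, with $\Theta(0)>0$, whose zeros
$a$ satisfy
\[
 |1-a|\le4h,\qquad d_1\le1-|a|\le d_2,\qquad \sum_a(1-|a|)\le\mu h.
\]
Put $\omega(z)=h/(h+|1-z|)$. There is a random rational function $X$, with
at most three possible values and no poles on $\T$, such that $\E X=1$ and
$X\Theta$ is analytic and zero-free in $\D$. On $\T$ it satisfies
\begin{align}
 |X-1|+h|X'|&\le C\mu^2(h/d_1)^2\omega,\label{eq:smooth}\\
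 \log\E|X|^r&\le C_r\bigl(\mu^{-1/2}\min(1,\mu\omega)^2
                  +\log(1+\mu\omega^2)\bigr)\label{eq:moment}
\end{align}
for all $2\le r<\infty$. Here $C$ is absolute and $C_r$ depends only on $r$.
\end{lemma}
\begin{proof}
\emph{Dilation.}
The function $S(z)=\Theta((1-d_2)z)$ has no zeros in $\D$. On
$\overline\D$ we have $|\Theta|,|S|\le1$ and
\[
 |\Theta(z)-1|\le\sum_a\frac{2(1-|a|)}{|1-\bar az|},\qquad
 |\Theta'(z)|\le\sum_a\frac{2(1-|a|)}{|1-\bar az|^2}\le\frac{2\mu h}{d_1^2}.
\]
Suppose that $|1-z|\ge10h$ and that $w$ lies on the segment from $(1-d_2)z$
to $z$. Then $|1-\bar aw|\ge|1-z|-5h\ge|1-z|/2$. Using $\mu d_2\le h$, we
obtain
\[
 |\Theta(z)-1|\le\frac{4\mu h}{|1-z|},\qquad
 |\Theta'(w)|\le\frac{8\mu h}{|1-z|^2},\qquad
 |\Theta(z)-S(z)|\le\frac{8h^2}{|1-z|^2}.
\]
At the remaining points $\omega>1/11$. Thus, throughout $\overline\D$,
\begin{equation}\label{eq:dilation}
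\begin{gathered}
 |\Theta-1|\le C\min(1,\mu\omega),\qquad|\Theta-S|\le C\omega,\\
 h(|\Theta'|+|S'|)\le C\mu(h/d_1)^2\omega.
\end{gathered}
\end{equation}

\smallskip\noindent\emph{Two further zero-free functions.}
Put
\[
 T=\sqrt\mu,\qquad\Phi=S+T(\Theta-S),\qquad
 \Omega=\min(1,\mu\omega)+T\omega.
\]
By~\eqref{eq:dilation}, $|\Phi-1|\le C\Omega$. Define
\[
 P(z)=C_0\left(\frac{\mu h}{\mu h+1-z}+\frac{Th}{h+1-z}\right),\qquad
 H=P+\frac P{1+P}.
\]
On $\overline\D$, the two denominators in $P$ have positive real parts and
equal imaginary parts. The fractions therefore lie in the same closed
quadrant, $\re P>0$, and $|P|$ is comparable to $C_0\Omega$. Fix the
absolute constant $C_0$ so that $|P|\ge7|\Phi-1|$. Since $|1+P|\ge1$,
\begin{equation}\label{eq:H}
 |H|\le2|P|\le C\Omega,\qquad h|H'|\le2h|P'|\le C\mu\omega.
\end{equation}

We claim that $|1\pm iH|>|P|/7$. If $|P|\le1/4$, the left side is at least
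$1/2$. If $|P|\ge4$, it is at least $|P|-2\ge|P|/2$. In the intermediate
range,
\[
 |1\pm iH|\ge\re H\ge\re\frac P{1+P}
 \ge\frac{|P|^2}{(1+|P|)^2}\ge\frac4{25}|P|.
\]
This proves the claim. Hence $|1\pm iH|>|\Phi-1|$, and neither of the
functions $\Phi\pm iH$ vanishes in $\overline\D$.

\smallskip\noindent\emph{The random choice.}
Let
\[
 \Psi=\begin{cases}
 S&\text{with probability }1-1/T,\\
 \Phi+iH&\text{with probability }1/(2T),\\
 \Phi-iH&\text{with probability }1/(2T),
 \end{cases}
 \qquad X=\Psi/\Theta.
\]
Each value of $\Psi$ is rational, has no poles in $\overline\D$, and has no
zeros in $\D$. Moreover $\E\Psi=(1-1/T)S+\Phi/T=\Theta$.

On $\T$ we have $|X-1|=|\Psi-\Theta|$. This is at most $C\omega$ in the
first case and at most $C\Omega$ in the other two. Also $|\Psi|\le CT$ and
$|X'|\le|\Psi'|+|\Psi||\Theta'|$ there. Thus~\eqref{eq:smooth} follows
from~\eqref{eq:dilation} and~\eqref{eq:H}.

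Finally, Taylor's formula gives
$|1+y|^r\le1+r\re y+C_r(|y|^2+|y|^r)$ for $y\in\mathbb C$. With $y=X-1$, the
linear term has mean zero, and so
\begin{align*}
 \E|X|^r&\le1+C_r\bigl(\omega^2+T^{-1}(\Omega^2+\Omega^r)\bigr)\\
 &\le1+C_r\bigl(T^{-1}\min(1,\mu\omega)^2+(T\omega)^2+(T\omega)^r\bigr).
\end{align*}
To obtain~\eqref{eq:moment}, use $\log(1+a+b)\le a+\log(1+b)$ for
$a,b\ge0$, and $\log(1+C_r(t^2+t^r))\le C_r'\log(1+t^2)$ for $t\ge0$.
\end{proof}

\subsection{The random product}
Fix $F$ from Lemma~\ref{lem:generic}, and put $\mu_m=C_Fm^3$. Choose $m_0$
so that $\mu_m\le h_m/h_{m+1}$ for $m\ge m_0$. From now on we consider only
boxes of level at least $m_0$. For $J\in\mathcal J_m$, apply
Lemma~\ref{lem:box}, rotated by $\zeta_J$, to the Blaschke product of the
unwanted zeros in $J$, with
\[
 h=h_m,\qquad d_2=h_{m+1},\qquad d_1=h_{m+2},\qquad\mu=\mu_m.
\]
Take the resulting functions $X_J$ to be independent. Let $Y_J$ be the
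product of the $X_{J'}$ over the boxes preceding $J$, and define
\[
 D_J=Y_J(X_J-1),\qquad
 F_m=F\prod_{k=m_0}^m\prod_{J\in\mathcal J_k}X_J,\qquad F_{m_0-1}=F.
\]
Multiplication by $X_J$ removes exactly the unwanted zeros in $J$ and
creates no zeros in $\D$. Thus $F_m$ and $FD_J$ are analytic in $\D$, and
\begin{equation}\label{eq:differences}
 \E F_m=F,\qquad F_m-F_{m-1}=\sum_{J\in\mathcal J_m}FD_J.
\end{equation}

The next estimate rests on the fact that independent local changes spread
the Fourier coefficients. Its last step is a simple relative of Rubio de
Francia's square function inequality~\cite{RdF}, and we prove it directly.

\begin{proposition}\label{prop:increments}
For $p<r<\infty$ there is a constant $C$, depending on $p$, $r$ and $F$,
such that
\[
 \bigl(\E\|F_m-F_{m-1}\|_r^r\bigr)^{1/r}
 \le e^{Cm^{5/2}}h_m^{1/p-1/r}\qquad(m\ge m_0).
\]
\end{proposition}
\begin{proof}
\emph{Pointwise moments.}
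Fix $z\in\T$. The $j$th largest of the numbers $\omega_J(z)$,
$J\in\mathcal J_m$, is at most $C/j$. Hence
\begin{equation}\label{eq:weights}
 \sum_{J\in\mathcal J_m}\omega_J(z)\le Cm^3,\qquad
 \int_\T\omega_J\dm\le Cm^3h_m,
\end{equation}
the second bound following from the first by rotation. Likewise,
\eqref{eq:moment} gives
\begin{align*}
 \sum_{J\in\mathcal J_m}\log\E|X_J(z)|^r
 &\le C\sum_{j\ge1}\Bigl(\mu_m^{-1/2}\min(1,\mu_m/j)^2
                    +\log(1+\mu_m/j^2)\Bigr)\\
 &\le C\sqrt{\mu_m}\le Cm^{3/2}.
\end{align*}
Every term on the left is nonnegative, since $\E X_J=1$. By independence,
any product of factors $X_J(z)$ over distinct boxes of levels at most $m$
therefore has $L^r$ norm at most $e^{Cm^{5/2}}$.

For a box $J$ of level $k\le m$, we have $h_m\le h_k$ and
$h_k/h_{k+2}\le e^{Cm^2}$. So~\eqref{eq:smooth} gives the deterministic
bound
\[
 |X_J-1|+h_m|X_J'|\le e^{Cm^2}\omega_J\qquad\text{on }\T.
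\]
Now let $J\in\mathcal J_m$ and write $h=h_m$. The product rule
and~\eqref{eq:weights} yield
$\|Y_J(z)\|_{L^r}+h\|Y_J'(z)\|_{L^r}\le e^{Cm^{5/2}}$. Consequently
\begin{equation}\label{eq:pointwise}
 \|D_J(z)-h\,\partial D_J(z)\|_{L^r}\le e^{Cm^{5/2}}\omega_J(z).
\end{equation}

\smallskip\noindent\emph{One coefficient.}
For $n\ge0$, define $\varphi_n\in L^2(\T)$ by
\[
 \varphi_n(e^{it})=\sum_{k\ge0}\frac{\wh F(k)}{1+ih(k-n)}\,e^{i(k-n)t}.
\]
The Fourier coefficient of $D_J-h\,\partial D_J$ at $n-k$ is
$(1+ih(k-n))\wh{D_J}(n-k)$. By Lemma~\ref{lem:rational},
\[
 \wh{FD_J}(n)=\int_\T\varphi_n\,(D_J-h\,\partial D_J)\dm.
\]
Minkowski's inequality, \eqref{eq:pointwise}, and Cauchy--Schwarz give
\[
 \|\wh{FD_J}(n)\|_{L^r}^2
 \le e^{Cm^{5/2}}\int_\T\omega_J\dm\int_\T|\varphi_n|^2\omega_J\dm.
\]
The variables $\wh{FD_J}(n)$ are martingale differences, because $X_J-1$ has
mean zero and is independent of all preceding factors. It follows
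from~\eqref{eq:burkholder}, \eqref{eq:differences} and~\eqref{eq:weights}
that
\begin{equation}\label{eq:spread}
 \|\wh{F_m}(n)-\wh{F_{m-1}}(n)\|_{L^r}^2
 \le e^{Cm^{5/2}}h\|\varphi_n\|_2^2
 =e^{Cm^{5/2}}\sum_{k\ge0}b(n-k)|\wh F(k)|^2,
\end{equation}
where $b(k)=h/(1+h^2k^2)$.

\smallskip\noindent\emph{Summation over the coefficients.}
Put $\alpha=1/p-1/r\in(0,1/2)$ and $1/\sigma=1-2\alpha$. Since
$\|b\|_{\ell^1}\le C$ and $\|b\|_{\ell^\infty}=h$, we have
$\|b\|_{\ell^\sigma}\le Ch^{2\alpha}$. Young's convolution inequality gives
\[
 \bigl\|b*|\wh F|^2\bigr\|_{\ell^{r/2}}\le Ch^{2\alpha}\|F\|_p^2.
\]
Raising~\eqref{eq:spread} to the power $r/2$ and summing over $n$ completes
the proof.
\end{proof}

\subsection{Passage to the limit}
\begin{proof}[Proof of Theorem~\ref{thm:removal}]
Since $h_m=2^{-m^3}$, Proposition~\ref{prop:increments} shows that
\[
 \sum_{m\ge m_0}\E\|F_m-F_{m-1}\|_r<\infty\qquad(p<r<\infty).
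\]
The functions $F_m$ do not depend on $r$. Using a sequence of exponents
decreasing to $p$, we conclude that almost surely $F_m$ converges in every
$\lr$, $r>p$, to a function $G$. Also $\E\|F_m-G\|_r\to0$, so that
$\E\wh G(n)=\wh F(n)$ for all $n$. Hence $G\not\equiv0$ with positive
probability. Fix such a realization.

The convergence is locally uniform in $\D$. In the disk $|z|<1-h_{m+2}$, the
zeros of $F_m$ are the points of $W$ in that disk, together with the
finitely many unwanted zeros of $F$ in $|z|<1-h_{m_0+1}$. By Hurwitz's
theorem, the zero sequence of $G$ consists of $W$ and these finitely many
points, with the same multiplicities. Divide the latter out by
Lemma~\ref{lem:rational}. The quotient belongs to every $\lr$, $r>p$, and
its zero sequence is $W$.
\end{proof}

\end{document}
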